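# Which symmetries exclude negative hyperbolic orbits?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frauenfelder and Moreno proved that a doubly symmetric periodic orbit of a Hamiltonian system in dimension four cannot be negative hyperbolic. We determine exactly which monodromy matrices occur, for every group of symplectic and antisymplectic symmetries and in every dimension. The answer depends only on the second Stiefel–Whitney class of the action on the orbit. If this class is nonzero, the monodromies are exactly the exponentials of real Hamiltonian matrices. If it is zero, every symplectic matrix occurs. For finite groups we also prove a nonlinear counterpart, valid for degenerate orbits: we determine exactly which sequences of fixed point indices the iterated return map can have.

## 1. Introduction

### Setting

Let $(W,\omega)$ be a symplectic manifold of dimension $2n+2\ge4$. Let $H$ be a smooth Hamiltonian, with $dH=\omega(\cdot,X_H)$ and flow $\phi^t$. Let $v$ be a nonconstant periodic orbit, and rescale $H$ so that $v$ has minimal period $1$. Write $P$ for the germ of the return map on a local section in the energy level, with fixed point $0$. The *reduced monodromy* $M=dP(0)$ is an element of $\mathrm{Sp}(2n,\mathbb R)$, defined up to conjugacy.

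Suppose a group $G$ acts on $W$ by diffeomorphisms, not necessarily faithfully, and that
$$H\circ g=H,\qquad g^*\omega=\epsilon(g)\,\omega\quad(\epsilon(g)=\pm1),\qquad g(v(\mathbb R))=v(\mathbb R).$$
Then $g\phi^t=\phi^{\epsilon(g)t}g$, so $g\,v(t)=v(\epsilon(g)t+\theta(g))$ for some $\theta(g)\in\mathbb R/\mathbb Z$. This defines a homomorphism
$$\Theta:G\to \mathrm{Isom}(\mathbb R/\mathbb Z)=O(2),\qquad \Theta(g)t=\epsilon(g)t+\theta(g).$$
We say that $v$ has *type* $(G,\Theta)$. The *doubly symmetric* orbits of [FM, Definition 4.1] are those of type
$$G=\langle\rho_1,\rho_2\rangle\cong(\mathbb Z/2)^2,\qquad \Theta(\rho_1)t=-t,\qquad\Theta(\rho_2)t=\tfrac12-t .$$

We call the $k$-fold cover $v^k$ *isolated* if $0$ is an isolated fixed point of $P^k$. In that case the indices $i_d=\deg(\mathrm{id}-P^d)$ are defined for all $d\mid k$. Here and below, $\deg$ is the local degree at $0$. The *Dold coefficients* $a_d$ are defined by
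$$i_j=\sum_{d\mid j}d\,a_d .$$

### Previous results

Frauenfelder and Moreno [FM, Theorem A] proved that for $n=1$ a doubly symmetric orbit is not negative hyperbolic, that is, $\operatorname{tr}M\ge-2$. They deduced that all its covers are good in the sense of symplectic field theory, and that for nondegenerate orbits the parity of the Conley–Zehnder index detects ellipticity.

An older argument of Swift and Wiesenfeld [SW] works in every dimension. If a time-preserving involution shifts the orbit by half a period, then $P$ is a square. For a doubly symmetric orbit this applies to $\rho_1\rho_2$. It follows that $M$ has a real Hamiltonian logarithm (such matrices were described by Williamson [Wi]). With Dold's theorem that the $a_d$ are integers [Do], it also follows that $a_d$ is even for even $d$. We regard these consequences as known.

Index congruences for maps *commuting* with a finite group were developed by Komiya [Ko] and Crabb [Cr]. Index sequences of smooth maps without symmetry are described in [SS, CMY, GJN]. Other work on symmetric orbits concerns local normal forms [LW, WR], $B$-signatures [MR], spectral information from Morse indices [HPY, PW], and bifurcations in dimension four [JL].

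### New results

Call $\Theta$ *$d$-liftable* if the action of $G$ on $\mathbb R/\mathbb Z$ lifts to an isometric action on $\mathbb R/d\mathbb Z$. Call $\Theta$ **obstructed** if it is not $2$-liftable.

The double cover $\mathrm{Isom}(\mathbb R/2\mathbb Z)\to O(2)$ is nontrivial over $SO(2)$ and splits over $O(1)$, so it is classified by $w_2$. Hence $\Theta$ is obstructed if and only if
$$w_2(\Theta)\ne0\quad\text{in } H^2(G;\mathbb Z/2).$$
The proofs use only the definition by lifts. The doubly symmetric type is obstructed.

**Theorem 1.** *Let $G$ be any group, $\Theta:G\to O(2)$ any homomorphism, and $n\ge1$. The set of reduced monodromies of orbits of type $(G,\Theta)$ in dimension $2n+2$ is exactly*
$$\exp\mathfrak{sp}(2n,\mathbb R)\quad\text{if }w_2(\Theta)\neq0,\qquad\qquad \mathrm{Sp}(2n,\mathbb R)\quad\text{if }w_2(\Theta)=0 .$$

For finite $G$, put
$$m_d=\gcd\{[G:G']\;:\;G'\le G,\ \ \Theta|_{G'}\text{ is $d$-liftable}\}.$$

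**Theorem 2.** *Let $G$ be finite and $\Theta:G\to O(2)$ a homomorphism.*

*(a) If $v$ has type $(G,\Theta)$ and $v^k$ is isolated, then $m_d$ divides $a_d$ for every $d\mid k$.*

*(b) Let $(a_d)_{d\ge1}$ be a sequence of integers. It is the sequence of Dold coefficients of an orbit of type $(G,\Theta)$, in some dimension and with all covers isolated, if and only if it has finite support and $m_d\mid a_d$ for all $d$.*

*(c) The type is obstructed if and only if $m_d$ is even for every even $d$. For the doubly symmetric type, $m_d=\gcd(d,2)$.*

In particular, for an obstructed finite type, $i_2\equiv i_1\pmod 4$ whenever $v^2$ is isolated, however degenerate it is. A negative hyperbolic orbit in dimension four has $i_1=1$ and $i_2=-1$. So each of the two theorems contains [FM, Theorem A].

With $\varphi$ the Euler function, let
$$\chi_k=\frac1k\sum_{d\mid k}\varphi(k/d)\,i_d .$$
By [GG, §2.2], this is the signed count of good orbits into which $v^k$ splits under a small nondegenerate perturbation. Up to sign, it is the SFT-Euler characteristic of $v^k$ used in [FM].

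**Corollary 3.** *Let $v$ have obstructed type, in any dimension.*

1. *For each $\lambda<-1$, the Jordan blocks of $M$ with eigenvalue $\lambda$ come in equal pairs. Hence all covers of $v$ are good. If $n=1$, then $\operatorname{tr}M>-2$ or $M=-I$.*
2. *If $v$ is nondegenerate and $M$ has $2e$ eigenvalues on the unit circle, counted with multiplicity, then $\mu_{CZ}(v)\equiv e \pmod 2$. So an orbit of odd index is not hyperbolic.*
3. *If $G$ is finite and $v^{2k}$ is isolated, then $\chi_{2k}\equiv\chi_k\pmod 2$.*

*For every unobstructed type, all three conclusions fail for some orbit in dimension four.*

To my knowledge, the following parts are new:

- the necessary and sufficient criterion $w_2(\Theta)\ne0$;
- the restrictions on $M$ and on the $a_d$ for general groups containing time-reversing elements;
- the realization statements, which show that the type imposes no further restrictions, in particular in the doubly symmetric case.

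The restrictions go beyond the square-root argument. Example C below gives an obstructed type all of whose proper subgroups are unobstructed, including its group of time-preserving symmetries. For that type both theorems fail for general reversible flows, so the symplectic hypothesis is essential.

## 2. The extended symmetry group

Put
$$\tilde G=\{(g,a)\in G\times\mathbb R: a\equiv\theta(g)\bmod 1\},\qquad (g,a)(h,b)=(gh,\,a+\epsilon(g)b).$$
An element $\gamma=(g,a)$ acts on $\mathbb R$ by $\gamma t=\epsilon(g)t+a$. We write $\epsilon(\gamma)=\epsilon(g)$. The element $z=(1_G,1)$ satisfies
$$\gamma z\gamma^{-1}=z^{\epsilon(\gamma)},\qquad \tilde G/\langle z\rangle=G .$$

**Lemma 4.**

*(a) For $G'\le G$, the restriction $\Theta|_{G'}$ is $d$-liftable if and only if some subgroup $L\le\tilde G$ has image $G'$ and satisfies $L\cap\langle z\rangle=\langle z^d\rangle$. For such $L$, the permutation $z$ of $\tilde G/L$ has exactly $[G:G']$ cycles, all of length $d$.*

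*(b) $\Theta$ is unobstructed if and only if there is a homomorphism $\psi:\tilde G\to\{\pm1\}$ with $\psi(z)=-1$.*

*Proof.* (a) The group $\tilde G/\langle z^d\rangle$ consists of the pairs formed by an element $g\in G$ and an isometry of $\mathbb R/d\mathbb Z$ covering $\Theta(g)$. A lift of $\Theta|_{G'}$ is therefore the same as a subgroup of $\tilde G/\langle z^d\rangle$ that maps isomorphically onto $G'$. The preimages of such subgroups in $\tilde G$ are exactly the groups $L$ of the statement.

Every subgroup of $\langle z\rangle$ is normal in $\tilde G$. So each point of $\tilde G/L$ has stabilizer $\langle z^d\rangle$ in $\langle z\rangle$, and the number of cycles is $[\tilde G:\langle z\rangle L]=[G:G']$.

(b) For $G'=G$ and $d=2$, the groups $L$ in (a) are exactly the subgroups of index two that do not contain $z$. ∎

**Example A (doubly symmetric orbits).** Here $z=(\rho_1\rho_2,\tfrac12)^2$, so the type is obstructed by Lemma 4(b). The subgroup $\langle\rho_1\rangle$ is $d$-liftable for every $d$. For odd $d$ the whole group lifts, by $t\mapsto-t$ and $t\mapsto d/2-t$.

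*Proof of Theorem 2(c).* If $\Theta$ is unobstructed, then $m_2=1$.

Suppose $\Theta$ is obstructed, $d$ is even, and $\Theta|_{G'}$ is $d$-liftable. Take $L$ as in Lemma 4(a). The sign of the permutation action on $\tilde G/L$ is a character of $\tilde G$ whose value at $z$ is $(-1)^{[G:G']}$. By Lemma 4(b), $[G:G']$ is even. Hence $m_d$ is even.

The doubly symmetric case now follows from Example A. ∎

**Example B (involutions that need not commute).** Let $G$ be generated by two antisymplectic involutions preserving $v$. Suppose their product $\sigma$ has finite order $N$, and that $\theta(\sigma)=p/r$ in lowest terms.

Every lift of a reflection is an involution. So $\Theta$ is $2$-liftable exactly when one of the integers $Np/r$ and $Np/r+N$ is even. Therefore *the type is obstructed if and only if $r$ is even and $N/r$ is odd.*

The case $N=r=2$ is that of [FM]. The case $N=2$, $r=1$, in which $\sigma$ fixes the orbit pointwise, is unobstructed. It includes the symmetric planar orbits of the spatial restricted three-body problem. Planar-to-spatial period doubling of such orbits (compare the remark after Corollary D in [FM]) is thus consistent with Theorem 1.

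**Example C (beyond square roots).** Let
$$G=\langle s\rangle\times\langle\rho\rangle=\mathbb Z/4\times\mathbb Z/2,\qquad\Theta(s)t=t+\tfrac12,\qquad\Theta(\rho)t=-t .$$
This type occurs for $H=\frac12|p|^2+U(q)$ on $T^*\mathbb R^3$ when $U$ is invariant under $s(q)=(-q_2,q_1,-q_3)$. Take $\rho(q,p)=(q,-p)$, and let $v$ be an oscillation through the origin along the $q_3$-axis.

A lift of $\Theta(s)$ to $\mathbb R/2\mathbb Z$ is a quarter turn, which commutes with no reflection. So the type is obstructed.

The maximal subgroups are $\langle s\rangle$, $\langle s\rho\rangle$ and $\langle s^2,\rho\rangle$. The first lifts by the quarter turn. The other two act through a single reflection, so they lift as well. By Theorem 1, no proper subgroup of $G$ restricts the monodromy at all.

Now consider the divergence-free vector field $\partial_t+x_1\partial_{x_1}-x_2\partial_{x_2}$ on the quotient of $\mathbb R\times\mathbb R^2$ by $(t,x)\sim(t+1,-x)$. The group $G$ acts by
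$$s(t,x_1,x_2)=(t+\tfrac12,x_1,-x_2),\qquad \rho(t,x_1,x_2)=(-t,x_2,x_1).$$
Here $s$ preserves the field and $\rho$ reverses it. The orbit $x=0$ has the same $\Theta$, but its multipliers are $-\exp(\pm1)$ and $a_2=-1$. So Theorems 1 and 2 do not extend to general reversible flows.

## 3. A model

All our realizations use the following suspension. Related local models appear in [LW, WR].

Call a representation $\kappa$ of $\tilde G$ on a symplectic vector space $(V,\omega)$ *admissible* if $\kappa(\gamma)^*\omega=\epsilon(\gamma)\omega$ for all $\gamma$.

**Lemma 5.** *Let $\kappa$ be admissible, and let $K:V\to\mathbb R$ be smooth and $\kappa$-invariant, with $dK(0)=0$. Then there is an orbit of type $(G,\Theta)$, in dimension $\dim V+2$, whose return map is $\kappa(z)^{-1}\circ\phi_K^1$.*

*Proof.* On $\mathbb R^2\times V$, with coordinates $(t,h,x)$, take the form $dh\wedge dt+\omega$ and the Hamiltonian $H=h+K(x)$. The action
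$$\gamma(t,h,x)=(\gamma t,\,h,\,\kappa(\gamma)x)$$
preserves $H$ and multiplies the form by $\epsilon(\gamma)$. The normal subgroup $\langle z\rangle$ acts freely, properly and symplectically. So the quotient $W$ is a symplectic manifold on which $G$ acts.

The equations of motion are $\dot t=1$, $\dot h=0$, $\dot x=X_K(x)$. Thus $v(t)=[t,0,0]$ has minimal period $1$ and type $(G,\Theta)$. The section $t=0$ of its energy level is parametrized symplectically by $x$. Finally,
$$[1,h,\phi_K^1x]=[0,h,\kappa(z)^{-1}\phi^1_Kx].\qquad∎$$

**Remark.** The action on $W$ is faithful if $\Theta$ is injective. For any finite $G$ it can be made faithful as follows. Add to $V$ a summand $\mathbb C^G$, on which $g$ permutes the coordinates and also conjugates them if $\epsilon(g)=-1$. Add $\frac12|w|^2$ to $K$, where $w\in\mathbb C^G$. This adds an irrational rotation block to the return map and changes no index $i_k$. So Theorem 2 holds verbatim for faithful actions.

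## 4. Proof of Theorem 1

### 4.1 Linear algebra

Let $M\in \mathrm{Sp}(V)$. For real $\lambda$, write $E_\lambda$ for the generalized eigenspace. Split $V=V'\oplus V''$ symplectically, with $V''=\bigoplus_{\lambda<0}E_\lambda$.

If a symplectic map $S$ has no negative real eigenvalue, its principal logarithm is a real polynomial in $S$. It is Hamiltonian, because $\operatorname{Log}(S^{-1})=-\operatorname{Log}S$. Hence
$$M=\exp X'\oplus(-\exp X''),\qquad X'=\operatorname{Log}(M|_{V'}),\quad X''=\operatorname{Log}(-M|_{V''}),\tag{1}$$
with $X'$ and $X''$ Hamiltonian.

Let $Y\in\mathfrak{sp}(V)$ be the nilpotent logarithm of the unipotent part of $M$. Put $E_\lambda^k=E_\lambda\cap\ker Y^k$ and
$$B_{k,\lambda}=E^k_\lambda\big/\big(E_\lambda^{k-1}+YE_\lambda^{k+1}\big),\qquad b_k(x,y)=\omega(x,Y^{k-1}y).$$
The dimension of $B_{k,\lambda}$ is the number of Jordan blocks of size $k$ with eigenvalue $\lambda$. The map $M$ acts on $B_{k,\lambda}$ as the scalar $\lambda$.

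We have $b_k(y,x)=(-1)^kb_k(x,y)$, and $b_k$ descends to a pairing $B_{k,\lambda}\times B_{k,1/\lambda}\to\mathbb R$. This pairing is nondegenerate. Indeed, $\omega$ pairs $E_\lambda$ perfectly with $E_{1/\lambda}$. If $y\in E^k_{1/\lambda}$ and $b_k(E^k_\lambda,y)=0$, then $Y^{k-1}y=Y^ky'$ for some $y'\in E_{1/\lambda}$. So $y'\in E^{k+1}_{1/\lambda}$ and $y-Yy'\in E^{k-1}_{1/\lambda}$.

For even $k$, let $(p_k,q_k)$ be the signature of the symmetric form $b_k$ on $B_{k,-1}$. Consider the conditions:

- **(E1)** $\dim B_{k,\lambda}$ is even for all $k$ and all $\lambda<-1$.
- **(E2)** $p_k$ and $q_k$ are even for all even $k$.

The next lemma is classical (compare [Wi]). We include the proof.

**Lemma 6.** *If (E1) and (E2) hold, then $M\in\exp\mathfrak{sp}(V)$.*

*Proof.* It suffices to find a symplectic map $J$ of $V''$ that commutes with $M$ and satisfies $J^2=-I$. Such a $J$ is also Hamiltonian and commutes with $X''$. Then $M|_{V''}=\exp(X''+\pi J)$.

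Let $\lambda<-1$. By (E1), $M|_{E_\lambda}$ is a direct sum of two copies of one map, so it commutes with a complex structure $J$ on $E_\lambda$. Extend $J$ to $E_{1/\lambda}\cong E_\lambda^*$ by its inverse transpose.

On $E_{-1}$ we have $M=-\exp Y$. The normal form of nilpotent Hamiltonian maps ([BC], [CM, §9.3]) gives
$$(E_{-1},\omega,Y)\cong\bigoplus_k\big(B_{k,-1}\otimes\mathbb R^k,\ b_k\otimes\beta_k,\ I\otimes N_k\big).$$
Here $\mathbb R^k$ has basis $e_0,\dots,e_{k-1}$, the map $N_k$ is the shift $e_i\mapsto e_{i+1}$ with $e_k=0$, and $\beta_k(e_i,e_j)=(-1)^i\delta_{i+j,k-1}$.

Each $B_{k,-1}$ has a complex structure $J_k$ preserving $b_k$. For odd $k$ this holds because $b_k$ is symplectic, and for even $k$ it holds by (E2). Take $J=\bigoplus_k J_k\otimes I$ on $E_{-1}$. ∎

### 4.2 The restriction for obstructed types

Let $v$ have type $(G,\Theta)$, let $\Sigma$ be its energy level, and put $V_t=T_{v(t)}\Sigma/\langle X_H\rangle$.

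For $\gamma=(g,a)\in\tilde G$, the map $\phi^{-a}\circ g$ fixes $v(0)$. Let $\kappa(\gamma)$ be the map its differential induces on $V=V_0$. Since
$$\phi^{-a}g\,\phi^{-b}h=\phi^{-a-\epsilon(g)b}\,gh,$$
$\kappa$ is an admissible representation. It satisfies $\kappa(z)=M^{-1}$.

Let $A=\kappa(\gamma)$ and $\epsilon=\epsilon(\gamma)$. Then $AMA^{-1}=M^\epsilon$. By uniqueness of the Jordan decomposition, $AYA^{-1}=\epsilon Y$. So $A$ induces isomorphisms $B_{k,\lambda}\to B_{k,\lambda^\epsilon}$, and
$$b_k(Ax,Ay)=\epsilon^k\,b_k(x,y)=\begin{cases}b_k(x,y),&\epsilon=1,\\ b_k(y,x),&\epsilon=-1.\end{cases}\tag{2}$$
We show that a failure of (E1) or (E2) produces a character $\psi$ of $\tilde G$ with $\psi(z)=-1$.

*Suppose $\dim B_{k,\lambda}$ is odd for some $\lambda<-1$.* The group $\tilde G$ acts on $B_{k,\lambda}\oplus B_{k,1/\lambda}$, preserving or exchanging the summands. It therefore acts on the four ways of orienting both summands.

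Call such a choice *positive* if $\det\big(b_k(e_i,e'_j)\big)>0$ for oriented bases $(e_i)$ of $B_{k,\lambda}$ and $(e_j')$ of $B_{k,1/\lambda}$. Exactly two choices are positive.

If $\epsilon=1$, then $A$ leaves this matrix unchanged. If $\epsilon=-1$, the new bases are $(Ae_i')$ and $(Ae_j)$. By (2) the new matrix is
$$b_k(Ae'_i,Ae_j)=b_k(e_j,e'_i),$$
the transpose of the old one. So $\tilde G$ permutes the two positive choices.

The element $z$ acts on each summand by a negative scalar. As the dimension is odd, it reverses both orientations. The sign of the permutation action is the required $\psi$.

*Suppose $p_k$ or $q_k$ is odd for some even $k$.* By (2), all of $\tilde G$, including its antisymplectic elements, acts on $B_{k,-1}$ by isometries of $b_k$. The element $z$ acts as $-I$.

The group $O(p_k,q_k)$ has the same component group as $O(p_k)\times O(q_k)$. It thus has two sign characters, whose values at $-I$ are $(-1)^{p_k}$ and $(-1)^{q_k}$. One of them gives $\psi$.

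If $\Theta$ is obstructed, no such $\psi$ exists, by Lemma 4(b). So (E1) and (E2) hold, and Lemma 6 gives $M\in\exp\mathfrak{sp}(V)$.

### 4.3 Realization

We use Wonenburger's theorem [Wo]: every real symplectic matrix is a product of two antisymplectic involutions.

Let $X\in\mathfrak{sp}(V)$, and apply the theorem to $\exp(sX)$ for small $s>0$. This gives an antisymplectic involution $R$ with $R\exp(sX)R=\exp(-sX)$. Taking principal logarithms, we get $RXR=-X$.

Define $\kappa_X(\gamma)=I$ if $\epsilon(\gamma)=1$, and $\kappa_X(\gamma)=R$ otherwise. This representation is admissible. It preserves $K_X(x)=\frac12\omega(x,Xx)$, whose Hamiltonian vector field is $X$. By Lemma 5, $\exp X$ occurs for *every* type.

Now let $\Theta$ be unobstructed, with $\psi$ as in Lemma 4(b). Let $M$ be any symplectic matrix, written as in (1). Apply Lemma 5 to
$$\kappa=\kappa_{X'}\oplus\psi\,\kappa_{X''},\qquad K=K_{X'}+K_{X''}.$$
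The function $K$ is invariant because $K_{X''}$ is even. The return map is $\exp X'\oplus(-\exp X'')=M$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2(a)

We use the standard fact that equivariant degrees lie in the Burnside ring ([Se], [tD, Chapter 8]), in the following form.

> Let a finite group $\Gamma$ act linearly on a finite-dimensional real vector space $U$. Let $F:(U,0)\to(U,0)$ be a continuous equivariant germ with an isolated zero. Then there are finite $\Gamma$-sets $X_+$ and $X_-$ such that $\deg(F|_{U^\Lambda})=|X_+^\Lambda|-|X_-^\Lambda|$ for every subgroup $\Lambda\le\Gamma$.

Using a cyclic shift to encode periodic points equivariantly is a classical idea; see [Ko, Cr]. A time-reversing symmetry does not commute with $P$, so we need a different equivariant map. We discretize the flow symmetrically in time and compare it with a complex linear system. The comparison is where the symplectic hypothesis enters.

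**Step 1: transition maps.** Choose a $G$-invariant Riemannian metric on $\Sigma$ near $v$, and identify $V_t$ with the normal space of $v$ in $\Sigma$. Then $V_{t+1}=V_t$, and the exponential map identifies a neighbourhood of $0\in V_t$ with a local section at $v(t)$. In these charts an element $\gamma=(g,a)$ gives *linear* maps $g:V_t\to V_{\gamma t}$.

Let $P_{t,s}:(V_s,0)\to(V_t,0)$ be the germ obtained by following the flow for time close to $t-s$. These germs preserve the symplectic orientations and satisfy
$$P_{u,t}P_{t,s}=P_{u,s},\qquad P_{t+1,s+1}=P_{t,s},\qquad gP_{t,s}=P_{\gamma t,\gamma s}\,g.\tag{3}$$
Moreover $P_{d,0}=P^d$.

**Step 2: a linear comparison system.** Polar decomposition of $\omega$ with respect to the metric gives a compatible complex structure $J$ on the bundle $(V_t)_{t\in\mathbb R/\mathbb Z}$. It satisfies $gJ=\epsilon(g)Jg$.

The condition $\nabla J=0$ on a connection is preserved by $G$. By averaging, we obtain a $G$-invariant connection with $\nabla J=0$. Let $Q^0_{t,s}$ be its parallel transport, and put
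$$Q_{t,s}=\exp\big(c(t-s)J\big)\,Q^0_{t,s}.$$
These maps are complex linear. They satisfy (3), because a time-reversing element changes the signs of both $t-s$ and $J$.

Choose $c\in\mathbb R$ so that $1$ is not an eigenvalue of $Q_{k,0}$. For $d\mid k$ we have $Q_{k,0}=Q_{d,0}^{k/d}$, and hence
$$\det\nolimits_{\mathbb R}(I-Q_{d,0})=\big|\det\nolimits_{\mathbb C}(I-Q_{d,0})\big|^2>0.\tag{4}$$

**Step 3: discretization.** The set $\tilde G\cdot0\subset\mathbb R$ is discrete and contains $\mathbb Z$. List it in increasing order as $(t_j)_{j\in\mathbb Z}$, with $t_0=0$, and put $s_j=(t_j+t_{j+1})/2$. The group $\tilde G$ permutes the $t_j$ and permutes the $s_j$.

For $d\mid k$, let $U_d$ be the space of families $x(t_j)\in V_{t_j}$ with $x(t+d)=x(t)$. Define $U_d'$ in the same way, using the points $s_j$. Both are finite direct sums of oriented even-dimensional spaces, so both are oriented, independently of the order of the summands.

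The finite group $\Gamma=\tilde G/\langle z^k\rangle$ acts linearly on $U_k$ and $U_k'$ by
$$(\gamma x)(\gamma t)=g\,x(t),\qquad(\gamma y)(\gamma s)=\epsilon(g)\,g\,y(s).$$
The fixed spaces of $z^d$ are $U_d$ and $U'_d$. Define a germ $D_P:U_k\to U_k'$ by
$$(D_Px)(s_j)=P_{s_j,t_{j+1}}\big(x(t_{j+1})\big)-P_{s_j,t_j}\big(x(t_j)\big).$$
It is $\Gamma$-equivariant by (3). Indeed, a time-reversing element exchanges the two terms, and the factor $\epsilon(g)$ accounts for the resulting sign. Define $D_Q$ in the same way.

**Claim.** *For $d\mid k$, the germ $D_P:U_d\to U_d'$ has an isolated zero, of degree $\deg(\mathrm{id}-P_{d,0})$. The same holds with $Q$ in place of $P$.*

To prove this, let $t_N=d$. Write $x_j=x(t_j)$ and $y_j=(D_Px)(s_j)$, so that $x_N=x_0$. The change of variables
$$(x_0,\dots,x_{N-1})\mapsto(x_0,y'),\qquad y'=(y_0,\dots,y_{N-2}),$$
has block triangular derivative with orientation-preserving diagonal blocks. So it is an orientation-preserving local diffeomorphism. In the new variables, $D_P$ has the form $(x_0,y')\mapsto(y',f(x_0,y'))$.

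If $y'=0$, then $x_j=P_{t_j,0}(x_0)$ for $0\le j<N$. With $\Psi=P_{s_{N-1},d}$, this gives
$$f(x_0,0)=\Psi(x_0)-\Psi(P_{d,0}x_0)=C(x_0)\,(x_0-P_{d,0}x_0).$$
Here $C(x_0)$ is the average of $d\Psi$ over the segment joining the two points. It is continuous in $x_0$, and $C(0)=d\Psi(0)$ is an orientation-preserving isomorphism. The homotopy $(y',f(x_0,\tau y'))$, $\tau\in[0,1]$, has no zero near the origin other than the origin itself. The claim follows.

By the claim and (4), $D_Q$ is an equivariant linear isomorphism that maps each $U_d$ onto $U_d'$ preserving orientation. Therefore
$$F=D_Q^{-1}\circ D_P:(U_k,0)\to(U_k,0)$$
is equivariant, has an isolated zero, and satisfies $\deg(F|_{U_d})=i_d$ for all $d\mid k$.

**Step 4: counting cycles.** Apply the quoted fact to $F$. It gives finite $\Gamma$-sets $X_\pm$ with
$$i_j=|X_+^{z^j}|-|X_-^{z^j}|\qquad\text{for all }j\mid k .$$
By Möbius inversion, $a_d$ is the number of $z$-cycles of length $d$ in $X_+$ minus the number in $X_-$.

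Decompose $X_\pm$ into orbits $\tilde G/L$. By Lemma 4(a), an orbit that contains a cycle of length $d$ consists of exactly $[G:G']$ such cycles, where $G'$ is the image of $L$ and $\Theta|_{G'}$ is $d$-liftable. Each of these numbers is divisible by $m_d$. Hence $m_d\mid a_d$. ∎

## 6. Proof of Theorem 2(b)

**Necessity.** Divisibility is part (a). Shub and Sullivan [SS] proved that if $0$ is an isolated fixed point of every iterate of a $C^1$ map, then the indices $i_j$ are bounded. By Möbius inversion, $d\,|a_d|$ is then at most a constant times the number of divisors of $d$. So the integers $a_d$ tend to $0$, and only finitely many are nonzero.

**Sufficiency.** Let $(a_d)$ have finite support, with $m_d\mid a_d$. Each $a_d$ is an integer combination of indices $[G:G']$ with $\Theta|_{G'}$ $d$-liftable. By Lemma 4(a), there are therefore finite $\tilde G$-sets $X_\pm$ with
$$|X_+^{z^j}|-|X_-^{z^j}|=\sum_{d\mid j}d\,a_d\qquad\text{for all }j\ge1.\tag{5}$$

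*The representation.* Put $\Omega=\{*\}\sqcup X_-\sqcup X_+$, where $*$ is a fixed point, and let $V=(\mathbb C^4)^\Omega$. Let $\kappa(\gamma)$ permute the summands, followed by complex conjugation if $\epsilon(\gamma)=-1$. This is an admissible orthogonal representation with finite image.

Put $A=\kappa(z)^{-1}$, which is unitary, and $V^j=\ker(A^j-I)$. Each $V^j$ is a nonzero complex subspace.

*The Hamiltonian.* In the real unit sphere $S^3\subset\mathbb R^4\subset\mathbb C^4$, fix a point $Z'$. Also fix a submanifold $Z''$ that is the disjoint union of a point and a closed surface of genus two. Their Euler characteristics are $1$ and $-1$.

Place a copy of $Z''$ in each summand indexed by $X_+$, and a copy of $Z'$ in every other summand. The union $Z$ is an invariant compact submanifold of the unit sphere $S(V)$. A nonzero vector in a single summand is fixed by $A^j$ exactly when $z^j$ fixes the index of that summand. So
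$$\chi(Z\cap V^j)=1+|X_-^{z^j}|-|X_+^{z^j}|.\tag{6}$$

For small $\delta>0$, choose an invariant smooth function $u$ on $S(V)$ that equals $\operatorname{dist}(\cdot,Z)^2-\delta^2$ within distance $2\delta$ of $Z$ and is positive elsewhere. Then $0$ is a regular value of $u$, and $\{u\le0\}$ deformation retracts equivariantly onto $Z$.

Along $S(V^j)$, the gradient of $u$ is tangent to $S(V^j)$. So $0$ is also a regular value of $u|_{S(V^j)}$, and $\{u\le0\}\cap V^j$ deformation retracts onto $Z\cap V^j$. Define
$$K(ry)=e^{-1/r}u(y)\quad(r>0,\ y\in S(V)),\qquad K(0)=0 .$$
This function is smooth, invariant and flat at $0$. It has no other critical point, since $u$ and $du$ never vanish together.

We now use Morse's index formula [Mo]. For a vector field on a ball with no zero on the boundary, it states that the total index is $1$ minus the total index of the tangential component on the part of the boundary where the field points inward.

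On $S(V^j)$ we have $\nabla K(y)=e^{-1}\big(u(y)y+\nabla u(y)\big)$. The inward part is $\{u<0\}\cap V^j$, and $\nabla u$ points outward along its boundary. By the Poincaré–Hopf theorem, (5) and (6),
$$\deg(\nabla K|_{V^j})=1-\chi(Z\cap V^j)=\sum_{d\mid j}d\,a_d.\tag{7}$$

*The indices.* Lemma 5 gives an orbit of type $(G,\Theta)$ with $P=A\phi_K^1$. The map $A$ commutes with $\phi^t_K$. So $P^j=A^j\phi_K^j$, and the flow preserves $V^j$. Also $d\phi_K^t(0)=I$, because $K$ is flat at $0$.

Write $x=(x',x'')$ and $\mathrm{id}-P^j=(f',f'')$ according to the splitting $V=V^j\oplus(V^j)^\perp$. Since $f''(x',0)=0$, we have
$$f''(x)=C(x)\,x'',\qquad C(0)=(I-A^j)|_{(V^j)^\perp},$$
with $C$ continuous. The map $C(0)$ is invertible and complex linear, so it has positive determinant. On $V^j$,
$$f'(x',0)=x'-\phi_K^j(x')=-\Big(\int_0^jd\phi_K^t(x')\,dt\Big)X_K(x'),$$
and the matrix in parentheses equals $jI$ at $x'=0$.

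It follows that near the origin the homotopy $\big(f'(x',\tau x''),\,C(\tau x)x''\big)$, $\tau\in[0,1]$, vanishes only at the origin. So $v^j$ is isolated and $i_j=\deg(-X_K|_{V^j})$.

Finally, $X_K$ is $\nabla K$ multiplied by $\pm\sqrt{-1}$, and this multiplication preserves the orientation of $V^j$. By (7), $i_j=\sum_{d\mid j}d\,a_d$ for all $j$. ∎

## 7. Proof of Corollary 3

(1) The first statement is (E1), proved in §4.2. An even cover is bad exactly when the number $h_-$ of eigenvalues of $M$ in $(-\infty,-1)$ is odd, and odd covers are always good. By (E1), $h_-$ is even. For $n=1$, (E1) excludes $\operatorname{tr}M<-2$, and (E2) excludes a Jordan block of size two at $-1$.

(2) Let $h_+$ be the number of eigenvalues in $(1,\infty)$. The standard parity formula for the Conley–Zehnder index is
$$(-1)^{\mu_{CZ}-n}=\operatorname{sign}\det(I-M)=(-1)^{h_+}.$$
Nonreal eigenvalues off the unit circle come in quadruples, so $n\equiv e+h_++h_-\pmod 2$. Hence $\mu_{CZ}\equiv e+h_-\equiv e\pmod 2$.

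(3) We have
$$\chi_k=\frac1k\sum_{j=1}^k i_{\gcd(j,k)}=\sum_{d\mid k}a_d .$$
So $\chi_{2k}-\chi_k$ is the sum of the $a_d$ over the divisors $d$ of $2k$ that do not divide $k$. All these $d$ are even, so all these $a_d$ are even by Theorem 2(a) and (c).

For an unobstructed type, Theorem 1 gives an orbit in dimension four with $M=\operatorname{diag}(-2,-\tfrac12)$. Its double cover is bad, its index is odd while $e=0$, and it has $\chi_1=1$ and $\chi_2=0$. ∎
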